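\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\UT}{\mathrm{UT}}

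\begin{document}

\title[Minimal faithful representations are not computable]
{Minimal faithful representations of $2$-step nilpotent Lie algebras are not computable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a Lie algebra $\g$, let $\mu(\g)$ be the least dimension of a faithful
representation. We prove that the solvability of an arbitrary system of polynomial
equations can be expressed as an inequality $\mu(\g)\le d$ with $\g$ nilpotent of
step $2$. Together with the recent Diophantine definition of $\Z$ in $\Q$, this shows
that $\mu$ is not computable over $\Q$, even in one fixed dimension. It also shows that,
for a fixed $d$, no algorithm decides whether a finitely generated torsion-free
nilpotent group embeds in $\GL_d(\Z)$. We further prove that, over every field of
characteristic zero, approximating $\mu$ on $2$-step nilpotent Lie algebras of dimension
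$n$ is NP-hard within any constant factor, and is impossible in polynomial time within
the factor $2^{(\log n)^{1-\varepsilon}}$ unless NP has quasi-polynomial algorithms.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro}

In this paper $\K$ is a field of characteristic zero. Lie algebras over $\K$ and their
representations are always finite dimensional.

By Ado's Theorem every Lie algebra is a Lie algebra of matrices. The standard
constructions give very large matrices, and a good deal of work has gone into algorithms
that do better, see \cite{dG,Bu,BEdG,BM2,Mo}.

The same problem arises for finitely generated torsion-free nilpotent groups, or
$\tau$-groups. Each of them embeds in a group $\UT_d(\Z)$ of unitriangular integer
matrices \cite{J}, and there are several algorithms that find an embedding
\cite{LO,dGN,N}. Their output can be far from optimal: Gul and Wei{\ss} \cite{GW} showed
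that the algorithm of \cite{N} may return matrices of exponential size when it is applied
to $\UT_d(\Z)$ itself. On the other hand, Grunewald and Segal \cite{GS} solved the
isomorphism problem for $\tau$-groups, so one could hope that an optimal embedding can
also be found effectively.

All these algorithms are measured against the number
\[
\mu(\g)=\min\{d:\ \g\text{ embeds in }\mathfrak{gl}(d,\K)\},
\]
which also plays a central role in Milnor's question on affine structures \cite{Mi,Be}.
Its value is known for reductive Lie algebras \cite{BM1}, for current Heisenberg Lie
algebras \cite{CR1}, for nilpotent Lie algebras of dimension at most $6$ \cite{Ro}, and in
some other cases. Cagliero and Rojas \cite{CR3} computed it for the free $2$-step
nilpotent Lie algebra $\mathcal L_{r,2}$:
\[
\mu(\mathcal L_{r,2})=\left\lceil\sqrt{2r(r-1)}\,\right\rceil+2\qquad(r\ge4).
\]
They found that a random choice of block triangular matrices attains the minimum, and they
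suggested that this might open a new way of constructing small representations.

We show that there is no general method, and that the obstruction is already present among
the quotients of the algebras $\mathcal L_{r,2}$. Our first result says that $\mu$ can
express any system of polynomial equations.

\begin{theoremA}
Let $F_1,\dots,F_k\in\Z[t_1,\dots,t_m,x_1,\dots,x_l]$. One can construct integers $n,d$
and a $2$-step nilpotent Lie algebra $\g$ over $\Z[t_1,\dots,t_m]$, free of rank $n$, with
the following property. For every field $\K$ of characteristic zero and every
$\theta\in\K^m$, the Lie algebra $\g_\theta$ over $\K$ obtained by setting $t=\theta$
satisfies
\[
\mu(\g_\theta)\le d\quad\Longleftrightarrow\quad
F_1(\theta,x)=\dots=F_k(\theta,x)=0\ \text{ for some }x\in\K^l .
\]
The construction takes polynomial time.
\end{theoremA}

It follows that deciding whether $\mu(\g)\le d$, for $2$-step nilpotent $\g$ with integer
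structure constants, is polynomial time equivalent to deciding whether a polynomial system
with integer coefficients has a solution in $\K$ (Corollary \ref{cor.equiv}). For $\K=\Q$
this is Hilbert's tenth problem over the rationals, which received a negative answer in
2026 \cite{OA}. Bhargava and Burungale \cite{BB} proved the stronger statement that $\Z$ is
a Diophantine subset of $\Q$. From their theorem and Theorem A we obtain the following.

\begin{theoremB}
There are integers $n$ and $d$ such that neither of the following questions can be decided
by an algorithm.
\begin{enumerate}[(1)]
\item Given a $2$-step nilpotent Lie algebra $\g$ of dimension $n$ over $\Q$, is
$\mu(\g)\le d$?
\item Given a presentation of a $\tau$-group $\Gamma$ of class $2$ and Hirsch length $n$,
does $\Gamma$ embed in $\GL_d(\Z)$?
\end{enumerate}
In {\rm(2)} one may replace $\GL_d(\Z)$ by $\UT_d(\Z)$ or by $\GL_d(\Q)$.
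\end{theoremB}

In practice one would be content with a representation of nearly minimal dimension. Let us
say that an algorithm \emph{approximates $\mu$ within $f(n)$} if, given the structure
constants of a Lie algebra $\g$ of dimension $n$, it returns a number between $\mu(\g)$ and
$f(n)\mu(\g)$. An algorithm that returns a faithful representation of dimension at most
$f(n)\mu(\g)$ certainly does this. If $\g$ is $2$-step nilpotent then
\begin{equation}\label{eq.trivial}
\sqrt n\le\mu(\g)\le n+1,
\end{equation}
the upper bound coming from the adjoint action of $\g$ on its extension by a grading
derivation. Hence a factor of about $\sqrt n$ costs nothing. Our third result rules out
almost polynomial factors.

\begin{theoremC}
Fix $\K$, and take as inputs the $2$-step nilpotent Lie algebras over $\K$ with structure
constants in $\{0,1,-1\}$.
\begin{enumerate}[(1)]
\item If a polynomial time algorithm approximates $\mu$ within some constant, then
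$\mathrm{P}=\mathrm{NP}$.
\item If a polynomial time algorithm approximates $\mu$ within
$2^{(\log n)^{1-\varepsilon}}$ for some $0<\varepsilon<1$, then every problem in
$\mathrm{NP}$ can be solved in time $2^{(\log L)^{O(1)}}$ on inputs of length $L$.
\end{enumerate}
The same holds for the least $d$ such that a given $\tau$-group of class $2$ and Hirsch
length $n$ embeds in $\GL_d(\Z)$.
\end{theoremC}

Theorem B is the only statement that relies on the preprint \cite{BB}. Theorem C uses the
hardness of approximating maximum cuts in graphs.

\subsection{About the proofs and related work}
We attach a $2$-step nilpotent Lie algebra $\n(\M)$ to a space of matrices $\M$, and we
bound $\mu(\n(\M))$ from below and from above by ranks of matrices. The lower bound comes
from the stabilizer of a vector, as in Burde's computation for the Heisenberg Lie algebras
\cite{Bu}; see also \cite{CR2}. The upper bound uses the representations of type $(a,p,b)$
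of \cite{CR3}. The task is to choose $\M$ so that the two bounds nearly agree and their
common value solves a hard problem.

The difficulty is that a faithful representation must detect the whole center of $\n(\M)$.
One matrix of low rank in $\M$ is therefore not enough: we need a family of matrices that
spans $\M$ and has low rank jointly. For Theorem A we spread the problem over many blocks,
so that a single solution accounts for the whole center. For Theorem C we replace each
unknown of a linear system by a matrix acting on its own tensor factor. All central
directions but one then become cheap to represent, and the cost of the remaining one is
proportional to the number of equations that have to be violated.

We know of no earlier hardness result for $\mu$. The closest work we are aware of is that
of Bardestani, Mallahi-Karai and Salmasian \cite{BMS}. They express the least dimension of
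a faithful complex representation of certain finite $p$-groups as a rank minimization
problem, and they observe that it depends on the arithmetic of $p$. The passage from
polynomial equations to rank minimization is due to Buss, Frandsen and Shallit \cite{BFS},
and Shitov \cite{Sh} proved a result for tensor rank that is analogous to Corollary
\ref{cor.equiv}. The hardness of minimizing the number of violated linear equations, and
the gap amplification in Lemma \ref{lem.systems}, go back to Arora, Babai, Stern and
Sweedyk \cite{ABSS}.

The introduction of \cite{CR3} also raises the question of how fast $\mu(\g)$ can grow with
$\dim\g$. We do not settle that question here.

\medskip

In \S\ref{prelim} we introduce the Lie algebras to be used and relate them to
$\tau$-groups. The lower bound is proved in \S\ref{lower} and the upper bound in
\S\ref{upper}. Theorems A, B and C are deduced in \S\ref{proofs}.

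\section{Preliminaries}\label{prelim}

We write $\z(\g)$ for the center of $\g$, $M_{r,s}$ for the space of $r\times s$ matrices
over $\K$, $I_N$ for the identity matrix and $E_{\alpha\beta}$ for the matrix units. Every
non-zero ideal of a nilpotent Lie algebra meets the center non-trivially. Hence a
representation of a nilpotent Lie algebra is faithful as soon as it is injective on the
center.

\begin{definition}
A subspace $\M\subset M_{r,s}$ is \emph{reduced} if its elements have no common non-zero
left null vector and no common non-zero right null vector. For such $\M$ let
\[
\n(\M)=\K^r\oplus\K^s\oplus\M^*,
\]
where $\M^*$ is central, $\K^r$ and $\K^s$ are abelian, and the bracket of $u\in\K^r$ and
$w\in\K^s$ is the functional
\[
[u,w](A)=u^tAw,\qquad A\in\M .
\]
\end{definition}

No non-zero $A\in\M$ is annihilated by all the brackets, so they span $\M^*$. Since $\M$ is
reduced, we obtain
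\begin{equation}\label{eq.center}
\z(\n(\M))=[\n(\M),\n(\M)]=\M^*.
\end{equation}
A space that contains an invertible matrix is reduced. If we choose a basis
$A_1,\dots,A_k$ of $\M$ and use the dual basis of $\M^*$, the structure constants of
$\n(\M)$ are, up to sign, the entries of the $A_j$.

We shall need two kinds of spaces $\M$.

\begin{definition}\label{def.block}
Let $B=(B_{ij})$, $1\le i\le a$, $1\le j\le b$, be a matrix partitioned into blocks, and let
$N\ge1$. We set
\begin{align*}
\M(B,N)&=\{(c_{ij}B_{ij})\otimes I_N:\ c_{ij}\in\K\},\\
\rho(B)&=\min\{\rk(c_{ij}B_{ij}):\ c_{ij}\in\K,\ c_{ij}\ne0\text{ for all }i,j\}.
\end{align*}
We say that $B$ is reduced if $\M(B,1)$ is reduced. In this case every $\M(B,N)$ is
reduced, and we write $\n(B,N)=\n(\M(B,N))$.
\end{definition}

By a \emph{system} we mean a list $S=(\ell_1,\dots,\ell_m)$ of non-constant affine forms
with integer coefficients in unknowns $x_1,\dots,x_l$. Repetitions are allowed, and we
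assume that each unknown occurs in some form. Let
\[
\nu(S)=\min_{x\in\K^l}\#\{e:\ \ell_e(x)\ne0\}.
\]
The consistency of a set of linear equations is not affected by extending the field. Thus
$\nu(S)$ is the same for all fields of characteristic zero.

\begin{definition}\label{def.system}
A system $S$ is \emph{ternary} if each form involves at most three unknowns, that is
\[
\ell_e=g_e+\sum_{j=1}^{q_e}a_{ej}\,x_{i(e,j)},\qquad 1\le q_e\le3,
\]
with $i(e,1),\dots,i(e,q_e)$ distinct. Let $N\ge1$. For $X\in M_{N,N}$ let $X^{(j)}$ be the
operator on $(\K^N)^{\otimes3}$ that acts as $X$ on the $j$th factor and as the identity on
the other two. For $\lambda=(\lambda_0,\lambda_1,\dots,\lambda_l)\in\K\oplus M_{N,N}^{\,l}$
put
\[
L_e(\lambda)=g_e\lambda_0I_{N^3}+\sum_{j=1}^{q_e}a_{ej}\,\lambda_{i(e,j)}^{(j)},
\qquad
L(\lambda)=\diag\big(L_1(\lambda),\dots,L_m(\lambda)\big).
\]
Let $\M(S,N)$ be the space of all the matrices $L(\lambda)$, and let
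$\n(S,N)=\n(\M(S,N))$.
\end{definition}

For $x\in\K^l$ and $\lambda(x)=(1,x_1I_N,\dots,x_lI_N)$ we have
\begin{equation}\label{eq.scalar}
L_e(\lambda(x))=\ell_e(x)I_{N^3}.
\end{equation}
Since $\K$ is infinite, there is an $x$ at which no $\ell_e$ vanishes. Therefore $\M(S,N)$
contains an invertible matrix, and it is indeed reduced.

We now turn to groups. If $\M$ has a basis $A_1,\dots,A_k$ of integer matrices, then
$\Z^r\times\Z^s\times\Z^k$ with the product
\begin{equation}\label{eq.group}
(u,w,z)(u',w',z')=\big(u+u',\ w+w',\ z+z'+(u^tA_jw')_{j=1}^k\big)
\end{equation}
is a $\tau$-group of class $2$ whose rational Mal'cev Lie algebra is $\n(\M)$. A
presentation of this group can be read off the entries of the $A_j$. The next proposition
is a standard consequence of the Mal'cev correspondence, for which we refer to
\cite[Chapter 6]{Se}. By \eqref{eq.center} it applies to the groups \eqref{eq.group}.

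\begin{proposition}\label{prop.groups}
Let $\Gamma$ be a $\tau$-group whose rational Mal'cev Lie algebra $\g$ satisfies
$\z(\g)\subset[\g,\g]$. The following conditions are equivalent:
\begin{enumerate}[(1)]
\item $\mu(\g)\le d$;
\item $\Gamma$ embeds in $\UT_d(\Z)$;
\item $\Gamma$ embeds in $\GL_d(\Z)$;
\item $\Gamma$ embeds in $\GL_d(\Q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (1). By \cite[Theorem 2.4]{CR1}, a nilpotent Lie algebra with
$\z(\g)\subset[\g,\g]$ has a faithful representation of dimension $\mu(\g)$ by nilpotent
operators. By Engel's Theorem we may take them strictly upper triangular, and
exponentiation embeds $\Gamma$ in $\UT_d(\Q)$. Let $D$ be a common denominator for the
entries of a finite set of generators. Conjugation by $\diag(D^{d-1},\dots,D,1)$ multiplies
the entry $(i,j)$ by $D^{j-i}$, so it moves these generators into $\UT_d(\Z)$. This gives
(2). Clearly (2) implies (3), and (3) implies (4).

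Assume that $\Gamma\subset\GL_d(\Q)$, and let $H$ be the identity component of its Zariski
closure. It is a connected nilpotent algebraic group over $\Q$. Hence $H=T\times U$ with $T$
a torus and $U$ unipotent, both defined over $\Q$ (see \cite[Theorem 10.6]{Bo}). The group
$\Gamma_0=\Gamma\cap H(\Q)$ has finite index in $\Gamma$, so its Mal'cev Lie algebra is
$\g$. The projection $\Gamma_0\to U(\Q)$ induces a representation
$\pi:\g\to\mathfrak{gl}(d,\Q)$. This projection is the identity on $[\Gamma_0,\Gamma_0]$,
whose Mal'cev Lie algebra is $[\g,\g]$. Thus $\pi$ is injective on $[\g,\g]\supset\z(\g)$,
and so it is faithful.
\end{proof}

\section{The lower bound for \texorpdfstring{$\mu(\n(\M))$}{mu}}\label{lower}

In this section we extract a matrix of small rank from any faithful representation. We do
not assume that the representation is nilpotent or that it has a particular block shape.

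\begin{proposition}\label{prop.lower}
Let $\M$ be reduced and let $\zeta_1,\dots,\zeta_k$ be non-zero elements of $\M^*$. Then
\[
\mu(\n(\M))\ge\min\{\rk A:\ A\in\M,\ \zeta_1(A)\cdots\zeta_k(A)\ne0\}.
\]
\end{proposition}

\begin{proof}
Let $(\pi,V)$ be a faithful representation of $\n=\n(\M)$. Each $\pi(\zeta_i)$ is non-zero,
so
\[
(\xi,v)\longmapsto\prod_{i=1}^k\xi(\pi(\zeta_i)v)
\]
is a non-zero polynomial on $V^*\times V$. Since $\K$ is infinite, we can fix a pair
$(\xi,v)$ at which it does not vanish. There is a unique $A\in\M$ such that
\[
\zeta(A)=\xi(\pi(\zeta)v)\qquad\text{for all }\zeta\in\M^*,
\]
and it satisfies $\zeta_i(A)\ne0$ for all $i$.

Consider the alternating form $\omega(X,Y)=\xi(\pi([X,Y])v)$ on $\n$. For $u\in\K^r$ and
$w\in\K^s$ we have $\omega(u,w)=u^tAw$. Hence the matrix of $\omega$ is
\[
\begin{pmatrix}0&A&0\\-A^t&0&0\\0&0&0\end{pmatrix},
\]
and $\omega$ has rank $2\rk A$. Every isotropic subspace of $\n$ therefore has codimension
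at least $\rk A$. The subspace $\n_v=\{X\in\n:\pi(X)v=0\}$ is isotropic, because
$\pi([X,Y])v=0$ for $X,Y\in\n_v$. We conclude that
\[
\dim V\ge\dim\pi(\n)v=\dim\n/\n_v\ge\rk A.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor.lowerB}
If $B$ is reduced, then $\mu(\n(B,N))\ge\rho(B)N$.
\end{corollary}

\begin{proof}
For each $(i,j)$ with $B_{ij}\ne0$, the coefficient $c_{ij}$ is a well defined non-zero
functional on $\M(B,N)$. Apply Proposition \ref{prop.lower} to these functionals. The
coefficients of the zero blocks do not affect the matrix, so they may be taken non-zero as
well.
\end{proof}

For the second family we must show that nothing is gained by substituting matrices for the
unknowns. This is the reason for letting the unknowns of a form act on different tensor
factors.

\begin{lemma}\label{lem.rank}
Let $S$ be a ternary system. If $\lambda_0\ne0$, then $\rk L(\lambda)\ge\nu(S)N^3$.
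\end{lemma}

\begin{proof}
We may assume that $\lambda_0=1$ and that $\K$ is algebraically closed. Let
$\eta_{i1},\dots,\eta_{iN}$ be the eigenvalues of $\lambda_i$, listed with multiplicity.
Fix $e$, and choose in the $j$th tensor factor a basis in which $\lambda_{i(e,j)}$ is upper
triangular. In the product basis, ordered lexicographically, $L_e(\lambda)$ is upper
triangular with diagonal entries
\[
g_e+\sum_{j=1}^{q_e}a_{ej}\,\eta_{i(e,j),\beta_j},\qquad
(\beta_1,\beta_2,\beta_3)\in\{1,\dots,N\}^3 .
\]
Its rank is at least the number of these entries that are non-zero.

Now choose $\alpha_1,\dots,\alpha_l\in\{1,\dots,N\}$ independently and uniformly at random,
and let $x=(\eta_{1\alpha_1},\dots,\eta_{l\alpha_l})$. The indices $i(e,j)$ are distinct,
so $\ell_e(x)$ is distributed as a uniformly chosen diagonal entry of $L_e(\lambda)$.
Therefore
\[
\rk L(\lambda)=\sum_{e=1}^m\rk L_e(\lambda)\ge N^3\sum_{e=1}^m\Pr\big(\ell_e(x)\ne0\big).
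\]
The last sum is the expected number of forms that do not vanish at $x$. It is at least
$\nu(S)$.
\end{proof}

\begin{corollary}\label{cor.lowerS}
If $S$ is a ternary system, then $\mu(\n(S,N))\ge\nu(S)N^3$.
\end{corollary}

\begin{proof}
We may assume that $\nu(S)\ge1$. By Lemma \ref{lem.rank}, $L(\lambda)=0$ implies
$\lambda_0=0$. Thus $\zeta(L(\lambda))=\lambda_0$ defines a non-zero functional on
$\M(S,N)$. Apply Proposition \ref{prop.lower} to $\zeta$, and then Lemma \ref{lem.rank}
once more.
\end{proof}

\section{The upper bound for \texorpdfstring{$\mu(\n(\M))$}{mu}}\label{upper}

We now show that the bounds of \S\ref{lower} are attained up to terms of lower order in
$N$. The representations we construct are of type $(a,p,b)$ in the sense of \cite{CR3}.

\begin{proposition}\label{prop.upper}
Let $\M\subset M_{r,s}$ be reduced. Suppose that the matrices $A_{ij}\in\M$, with
$1\le i\le a$ and $1\le j\le b$, span $\M$, and that the $ar\times bs$ block matrix
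$(A_{ij})$ has rank at most $p$. Then
\[
\mu(\n(\M))\le a+p+b.
\]
\end{proposition}

\begin{proof}
By the condition on the rank, there are $P_i\in M_{r,p}$ and $Q_j\in M_{p,s}$ with
$A_{ij}=P_iQ_j$. For $u\in\K^r$, $w\in\K^s$ and $\zeta\in\M^*$ let
\begin{itemize}
\item $X(u)\in M_{a,p}$ be the matrix with rows $u^tP_1,\dots,u^tP_a$,
\item $Y(w)\in M_{p,b}$ be the matrix with columns $Q_1w,\dots,Q_bw$,
\item $Z(\zeta)\in M_{a,b}$ be the matrix with entries $\zeta(A_{ij})$.
\end{itemize}
The entry $(i,j)$ of $X(u)Y(w)$ is $u^tA_{ij}w$, that is, $X(u)Y(w)=Z([u,w])$. Hence
\[
\pi(u+w+\zeta)=\begin{pmatrix}0&X(u)&Z(\zeta)\\0&0&Y(w)\\0&0&0\end{pmatrix}
\]
is a representation of $\n(\M)$ on $\K^a\oplus\K^p\oplus\K^b$. The map $Z$ is injective
because the $A_{ij}$ span $\M$. By \eqref{eq.center}, $\pi$ is faithful.
\end{proof}

\begin{theorem}\label{thm.block}
If $B$ is reduced and has $a\times b$ blocks, then for all $N\ge1$
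\[
\rho(B)N\le\mu(\n(B,N))\le\rho(B)N+a+b.
\]
\end{theorem}

\begin{proof}
The first inequality is Corollary \ref{cor.lowerB}. Choose non-zero scalars $c_{ij}$ such
that $C=(c_{ij}B_{ij})\otimes I_N$ has rank $\rho(B)N$. Let $D_i$ and $D'_j$ be the diagonal
idempotent matrices that select the $i$th block row and the $j$th block column of $C$, and
put $A_{ij}=D_iCD'_j$. These matrices lie in $\M(B,N)$, and they span it because all
$c_{ij}$ are non-zero. Moreover
\[
(A_{ij})=\begin{pmatrix}D_1\\ \vdots\\ D_a\end{pmatrix}C
\begin{pmatrix}D'_1&\cdots&D'_b\end{pmatrix}
\]
has rank at most $\rho(B)N$. Proposition \ref{prop.upper} gives the second inequality.
\end{proof}

\begin{theorem}\label{thm.system}
If $S$ is a ternary system of $m$ forms in $l$ unknowns, then for all $N\ge1$
\[
\nu(S)N^3\le\mu(\n(S,N))\le\nu(S)N^3+3mN^2+2lN+2.
\]
In particular, for $N=6m$ we have
\begin{equation}\label{eq.floor}
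\nu(S)=\left\lfloor\frac{\mu(\n(S,N))}{N^3}\right\rfloor
\qquad\text{and}\qquad\dim\n(S,N)\le541\,m^4 .
\end{equation}
\end{theorem}

\begin{proof}
The first inequality is Corollary \ref{cor.lowerS}. For the second one we define square
arrays $\mathcal A_0,\dots,\mathcal A_l$ of elements of $\M(S,N)$.

Let $x\in\K^l$ be a point at which exactly $\nu(S)$ forms do not vanish. The array
$\mathcal A_0$ consists of the single matrix $L(\lambda(x))$. By \eqref{eq.scalar} it has
rank $\nu(S)N^3$.

For $1\le i\le l$, the array $\mathcal A_i$ has size $N\times N$. Its entry
$(\alpha,\beta)$ is $L(\lambda)$, where $\lambda_i=E_{\alpha\beta}$ and all the other
components of $\lambda$, including $\lambda_0$, are zero. Consider
\begin{equation}\label{eq.omega}
\Omega=\sum_{\alpha,\beta=1}^NE_{\alpha\beta}\otimes E_{\alpha\beta}
=\Big(\sum_\alpha e_\alpha\otimes e_\alpha\Big)\Big(\sum_\beta e_\beta\otimes e_\beta\Big)^t,
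\end{equation}
where $e_1,\dots,e_N$ is the canonical basis. This matrix has rank one. Up to a permutation
of rows and columns, the block matrix $\mathcal A_i$ is the direct sum of a zero matrix and
of the matrices
\[
a_{ej}\,\Omega\otimes I_{N^2},\qquad\text{for the pairs $(e,j)$ with }i(e,j)=i.
\]
There are at most $3m$ pairs $(e,j)$ altogether. Hence the ranks of
$\mathcal A_1,\dots,\mathcal A_l$ add up to at most $3mN^2$.

Place $\mathcal A_0,\dots,\mathcal A_l$ along the diagonal of an array of size
$(1+lN)\times(1+lN)$, and fill the other places with zero matrices. The vectors $\lambda$
that we have used form a basis of $\K\oplus M_{N,N}^{\,l}$, so the entries of this array
span $\M(S,N)$. Proposition \ref{prop.upper} gives the second inequality.

Finally let $N=6m$. Since $l\le3m$,
\[
3mN^2+2lN+2\le\tfrac12N^3+N^2+2<N^3,
\]
and $\dim\n(S,N)\le2mN^3+lN^2+1\le541m^4$.
\end{proof}

\begin{remark}
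Over $\R$ the number $\mu$ is computable, by Tarski's decision procedure. This gives
essentially no information about its value over $\Q$ beyond \eqref{eq.trivial}. Indeed, let
$\M\subset M_{q^2,q^2}$ be the space of left multiplications of a central division algebra
of odd degree $q$ over $\Q$, so that $n=\dim\n(\M)=3q^2$. All non-zero elements of $\M$ are
invertible, and Proposition \ref{prop.lower} gives $\mu(\n(\M))\ge n/3$. Over $\R$ the space
$\M$ becomes conjugate to $M_{q,q}\otimes I_q$. By \eqref{eq.omega} the array
$(E_{\alpha\beta}\otimes I_q)$ has rank $q$, and Proposition \ref{prop.upper} gives
$\mu(\n(\M)\otimes\R)\le3q=\sqrt{3n}$.
\end{remark}

\section{Proofs of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem A]
By introducing new unknowns for products of two variables, we may assume that all the $F_j$
have degree at most $2$. This takes polynomial time. We may also assume that $l\ge1$ and
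that no $F_j$ is zero. Write
\[
(y_0,y_1,\dots,y_{m+l})=(1,t_1,\dots,t_m,x_1,\dots,x_l).
\]
Let $Y=(Y_{\alpha\beta})$, $0\le\alpha,\beta\le m+l$, be a symmetric matrix of unknowns. For
$F=\sum_{\alpha\le\beta}f_{\alpha\beta}\,y_\alpha y_\beta$ put
$\widehat F(Y)=\sum_{\alpha\le\beta}f_{\alpha\beta}Y_{\alpha\beta}$, and consider the block
diagonal matrix
\[
R(Y)=\diag\big(Y,\ Y_{01}-t_1Y_{00},\dots,Y_{0m}-t_mY_{00},\
\widehat F_1(Y),\dots,\widehat F_k(Y)\big).
\]
Let $s$ be its size. Fix $\K$ and set $t=\theta$. A symmetric matrix $Y$ with $Y_{00}\ne0$
has rank one if and only if $Y=Y_{00}\,yy^t$ for a vector $y$ with $y_0=1$. Therefore the
number
\[
\sigma=\min\{\rk R(Y):\ Y\text{ symmetric over }\K,\ Y_{00}\ne0\}
\]
equals $1$ if the equations $F_j(\theta,x)=0$ have a common solution in $\K^l$, and
$\sigma\ge2$ otherwise.

Put $Y_{00}=c_0$, and write each other entry $Y_{\alpha\beta}$ with $\alpha\le\beta$ as the
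difference of two new unknowns. Call these new unknowns $c_1,\dots,c_h$. Then
\[
R(Y)=c_0R_0+c_1R_1+\dots+c_hR_h
\]
for certain matrices $R_i$ with entries in $\Z[t_1,\dots,t_m]$. Every element of $\K$ is a
difference of two non-zero elements. Hence $\sigma$ is the least rank of $\sum c_iR_i$ with
all the $c_i$ non-zero.

Now consider the matrix with $(h+1)\times(h+1)$ blocks
\[
B=\begin{pmatrix}
R_0&R_1&R_2&\cdots&R_h\\
I_s&I_s&0&\cdots&0\\
I_s&0&I_s&&0\\
\vdots&\vdots&&\ddots&\\
I_s&0&0&&I_s
\end{pmatrix},
\]
whose blocks we number from $0$ to $h$. If all the $c_{ij}$ are non-zero, Gaussian
elimination with the last $h$ diagonal blocks gives
\begin{equation}\label{eq.schur}
\rk(c_{ij}B_{ij})=hs+\rk\Big(c_{00}R_0-\sum_{i=1}^h\frac{c_{0i}c_{i0}}{c_{ii}}\,R_i\Big).
\end{equation}
The coefficients on the right run through all tuples of non-zero scalars, and so
\[
\rho(B)=hs+\sigma .
\]
The polynomial $Y_{00}\det R(Y)$ in the entries of $Y$ is not zero. Thus \eqref{eq.schur}
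also shows that $\M(B,1)$ contains an invertible matrix, and $B$ is reduced.

Let $N=2h+3$ and $d=(hs+2)N-1$. Each $R_i$ has an entry equal to $\pm1$, so the set of
non-zero blocks of $B$ does not depend on $\K$ or on $\theta$. These blocks, each kept in
its position and tensored with $I_N$, form a basis of $\M(B,N)$ with entries in
$\Z[t_1,\dots,t_m]$. We use these entries as the structure constants of $\g$, so that
$\g_\theta=\n(B,N)$. By Theorem \ref{thm.block},
\begin{align*}
\sigma=1&\ \Longrightarrow\ \mu(\g_\theta)\le(hs+1)N+2h+2=d,\\
\sigma\ge2&\ \Longrightarrow\ \mu(\g_\theta)\ge(hs+2)N>d.
\end{align*}
The numbers $h$, $s$ and $N$ are polynomial in the size of the input. This completes the
proof.
\end{proof}

\begin{corollary}\label{cor.equiv}
For every $\K$, each of the following problems reduces to the other in polynomial time.
\begin{enumerate}[(1)]
\item Given $d$ and a $2$-step nilpotent Lie algebra $\g$ over $\K$ with integer structure
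constants, decide whether $\mu(\g)\le d$.
\item Given polynomials with integer coefficients, decide whether they have a common zero
in $\K$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem A with $m=0$ reduces (2) to (1). Conversely, let $c_{ij}^k$ be the structure
constants of $\g$ and let $n=\dim\g$. By \eqref{eq.trivial} we may assume that $d\le n$.
Then $\mu(\g)\le d$ if and only if the equations
\[
X_iX_j-X_jX_i=\sum_kc_{ij}^kX_k,\qquad\operatorname{tr}(X_iY_j)=\delta_{ij}
\qquad(1\le i,j\le n)
\]
have a solution with $X_i,Y_j\in M_{d,d}$. The second group of equations says that the
$X_i$ are linearly independent.
\end{proof}

\begin{remark}
The polynomial $(x^2-13)(x^2-17)(x^2-221)$ has a root in $\R$ and in every $\Q_p$, but not
in $\Q$. Theorem A turns it into a rational Lie algebra with no faithful representation of
dimension $d$, although it has one over every completion of $\Q$. So $\mu$ satisfies no
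local-global principle.
\end{remark}

\begin{proof}[Proof of Theorem B]
We use two results. By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma},
every recursively enumerable set $\Sigma\subset\Z$ is the projection of the set of integer
zeros of a polynomial with integer coefficients. By \cite[Theorem A]{BB}, $\Z$ is the
projection of the set of rational solutions of a finite system of polynomial equations over
$\Q$.

Choose $\Sigma$ recursively enumerable and not recursive. Combining the two results and
clearing denominators, we find $F_1,\dots,F_k\in\Z[t,x_1,\dots,x_l]$ such that an integer
$\theta$ lies in $\Sigma$ if and only if the $F_j(\theta,x)$ have a common zero in $\Q^l$.
Let $\g$, $n$ and $d$ be given by Theorem A. For $\theta\in\Z$ and $\K=\Q$ we obtain
\[
\mu(\g_\theta)\le d\quad\Longleftrightarrow\quad\theta\in\Sigma .
\]
This proves (1). The structure constants of $\g_\theta$ are integers, so \eqref{eq.group}
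gives a $\tau$-group $\Gamma_\theta$ of class $2$ and Hirsch length $n$, with a presentation
computable from $\theta$. By Proposition \ref{prop.groups} it embeds in $\UT_d(\Z)$,
$\GL_d(\Z)$ or $\GL_d(\Q)$ exactly when $\theta\in\Sigma$. This proves (2).
\end{proof}

For Theorem C we need three elementary facts about systems. We write $\operatorname{mc}(G)$
for the largest number of edges in a cut of a graph $G$.

\begin{lemma}\label{lem.systems}
The following constructions can be carried out in time polynomial in the size of their
output. They keep all coefficients and constant terms in $\{0,1,-1\}$.
\begin{enumerate}[(1)]
\item From a graph $G$ with $E\ge1$ edges, a system $S_G$ of $2E$ forms, each in two
unknowns, with $\nu(S_G)=2E-\operatorname{mc}(G)$.
\item From systems $S$ and $S'$ of $m$ and $m'$ forms, each in at most $q$ and $q'$
unknowns respectively, a system $S*S'$ of $mm'$ forms, each in at most $q+q'$ unknowns, with
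$\nu(S*S')=\nu(S)\nu(S')$.
\item From a system $S$ of $m$ forms, each in at most $q$ unknowns, a ternary system
$\widetilde S$ of at most $m(qm+1)$ forms with $\nu(\widetilde S)=\nu(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For each edge $\{v,w\}$ take the two forms $x_v-x_w-1$ and $x_v-x_w+1$. At most one of
them vanishes at a given point. The edges with $x_v-x_w=\pm1$ contain no odd cycle, since in
characteristic zero a sum of an odd number of terms $\pm1$ is not zero. Hence there are at
most $\operatorname{mc}(G)$ such edges. Equality holds at the point with coordinates $0$ and
$1$ given by a maximum cut.

(2) Write the forms of $S'$ as $\bar\ell'_f+g'_f$, with $\bar\ell'_f$ linear and $g'_f$
constant. For each form $\ell_e$ of $S$ take a new copy $x^{(e)}$ of the unknowns of $S'$,
and let $S*S'$ consist of the forms
\[
\bar\ell'_f(x^{(e)})+g'_f\,\ell_e(x),\qquad1\le e\le m,\quad1\le f\le m'.
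\]
Fix $x$ and $e$. If $\ell_e(x)=0$, all the forms with index $e$ vanish at $x^{(e)}=0$.
Otherwise, dividing by $\ell_e(x)$ shows that the least number of them that do not vanish is
$\nu(S')$. Minimizing over $x$ gives the formula.

(3) Replace each form $g+a_1x_{i_1}+\dots+a_px_{i_p}$ as follows. Introduce new unknowns
$y_1,\dots,y_p$, take the form $y_p$ once, and take $m$ copies of each of the forms
\[
y_1-a_1x_{i_1}-g,\qquad y_j-y_{j-1}-a_jx_{i_j}\quad(2\le j\le p).
\]
If one of the repeated forms does not vanish, then at least $m\ge\nu(S)$ forms do not
vanish. All the repeated forms vanish exactly when the $y_j$ are the partial sums, and then
each $y_p$ is the value of the original form. Therefore $\nu(\widetilde S)=\nu(S)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
We use the following consequence of the PCP theorem (see \cite{Ha}). There is a constant
$\gamma>1$ such that, given a graph $G$ and an integer $c$, it is NP-hard to distinguish
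between the cases
\[
\text{(Y)}\quad\operatorname{mc}(G)\ge c,\qquad\qquad
\text{(N)}\quad\operatorname{mc}(G)<c/\gamma .
\]
Let $E\ge1$ be the number of edges of $G$. Since $E/2\le\operatorname{mc}(G)\le E$, we may
assume that $E/2\le c\le E$. Put
\[
m_0=2E,\qquad\nu_0=2E-c,\qquad\delta=\tfrac13(1-1/\gamma).
\]
Then $1\le\nu_0\le3c$. By Lemma \ref{lem.systems}(1), $\nu(S_G)\le\nu_0$ in case (Y), while
in case (N)
\[
\nu(S_G)>\nu_0+c(1-1/\gamma)\ge(1+\delta)\nu_0 .
\]

Given $k\ge1$, form the product of $k$ copies of $S_G$ as in Lemma \ref{lem.systems}(2), and
make it ternary as in Lemma \ref{lem.systems}(3). We obtain a ternary system $S$ with
$\nu(S)=\nu(S_G)^k$, whose number of forms is
\[
m\le m_0^k(2k\,m_0^k+1)\le m_0^{4k}.
\]
Let $N=6m$ and $\g=\n(S,N)$. As a basis of $\M(S,N)$ take a maximal linearly independent set
among the images under $L$ of the canonical basis of $\K\oplus M_{N,N}^{\,l}$. The structure
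constants of $\g$ then lie in $\{0,1,-1\}$, they do not depend on $\K$, and they can be
computed in time $m_0^{O(k)}$. By \eqref{eq.floor},
\[
n=\dim\g\le541\,m_0^{16k}\le m_0^{26k}.
\]
Let $d=2\nu_0^kN^3$. Again by \eqref{eq.floor},
\begin{align*}
\text{(Y)}&\ \Longrightarrow\ \mu(\g)<(\nu_0^k+1)N^3\le d,\\
\text{(N)}&\ \Longrightarrow\ \mu(\g)>\tfrac12(1+\delta)^k\,d .
\end{align*}
Consequently, an approximation of $\mu(\g)$ within a factor $\tfrac12(1+\delta)^k$ tells
the two cases apart.

For (1), choose a constant $k$ such that $\tfrac12(1+\delta)^k$ exceeds the given factor.
The whole procedure then takes polynomial time.

For (2), choose $k=\lceil(\log m_0)^{1/\varepsilon}\rceil$. Then $\log m_0\le k^\varepsilon$
and
\[
(\log n)^{1-\varepsilon}\le(26\,k\log m_0)^{1-\varepsilon}\le26\,k^{1-\varepsilon^2}.
\]
Hence $2^{(\log n)^{1-\varepsilon}}\le\tfrac12(1+\delta)^k$ for all large $m_0$. The
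procedure takes time $m_0^{O(k)}=2^{(\log m_0)^{O(1)}}$.

The statement about groups follows by taking $\K=\Q$ and applying Proposition
\ref{prop.groups} to the group \eqref{eq.group} attached to $\g$.
\end{proof}

\end{document}
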